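\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Hard congestion limit of the dissipative Aw-Rascle system\\ in several space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the dissipative Aw-Rascle system with singular offset on the torus of dimension $d\ge2$, together with its formal limit, a free-congested system with a maximal density constraint. We prove that the limit system has global weak solutions for every smooth initial desired velocity and every density that is bounded away from zero and not fully congested. Their energy is constant in time and can be prescribed at any level above the initial one, however close. We then show that these solutions are hard congestion limits of weak solutions with the same energy, with strong convergence of the desired velocity and of the pressure gradient. For a dense set of data the initial energy is conserved exactly. Other families with the same data and energy converge to a limit which is not a solution. The proof uses a convex integration scheme in which all oscillations are placed in thin congested layers, created for this purpose.
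\end{abstract}

\section{Introduction}

This paper deals with the limit $\ep\to0$ in the dissipative Aw-Rascle system
\begin{equation}\label{AR}
\pt\rho+\Div(\rho u)=0,\qquad \pt(\rho w)+\Div(\rho w\otimes u)=0,\qquad w=u+\nabla p_\ep(\rho),
\end{equation}
posed on $\T^d=\mathbb R^d/\mathbb Z^d$ with $d\ge2$. Here $\rho$ is the density, $u$ is the actual velocity and $w$ is the desired velocity. The offset is the gradient of
\begin{equation}\label{offset}
p_\ep(\rho)=\ep\frac{\rho^\gamma}{(1-\rho)^\beta},\qquad \gamma\ge0,\quad\beta>1,
\end{equation}
and it keeps the density below $1$. The problem arises in two settings.

\textbf{Traffic and suspensions.} For $d=1$, system \eqref{AR} is a variant of the traffic model \cite{AR}, and it is formally equivalent to a lubrication model of the type derived in \cite{LM}. In this case the limit $\ep\to0$ was studied by Chaudhuri, Navoret, Perrin and Zatorska \cite{CNPZ}, whose work is our starting point.

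\textbf{Crowds.} One reason given in \cite{CNPZ} for using a gradient as the offset is that the model then makes sense in any dimension. Aceves-S\'anchez, Bailo, Degond and Mercier \cite{ABDM} proposed \eqref{AR} as a model of pedestrian flow and studied its congested regime formally and numerically.

\bigskip
Set $\pi_\ep(\rho)=\int_0^\rho sp_\ep'(s)\,ds$ and $q=\rho u$. System \eqref{AR} and its formal limit, which we label by $\ep=0$, both take the form
\begin{equation}\label{sys}
\pt\rho+\Div q=0,\qquad \pt(\rho w)+\Div(w\otimes q)=0,\qquad q=\rho w-\nabla\pi,
\end{equation}
with the closure
\begin{equation}\label{closure}
\begin{cases}
0<\rho<1,\quad \pi=\pi_\ep(\rho)&\text{if }\ep>0,\\
0\le\rho\le1,\quad\pi\ge0,\quad(1-\rho)\pi=0&\text{if }\ep=0.
\end{cases}
\end{equation}
We refer to the case $\ep=0$ as the \emph{hard congestion system}. Regular solutions conserve the energy $\int\rho|w|^2dx$.

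The existing results on the limit \cite{CNPZ,M,CMPZ}, and the construction of solutions to the limit system in \cite{PW}, are one-dimensional. They depend on a one-sided Lipschitz bound for $u$ or on monotone rearrangement. In several dimensions, and for a fixed offset, one knows local regular solutions \cite{CPZ}, global measure-valued solutions \cite{CGZ}, and infinitely many weak solutions \cite{CFZ}; see the review \cite{Z}. The solutions of \cite{CFZ} either have a large energy or start from specially constructed data. The first equation of the hard congestion system with a \emph{given} field $w$ is the crowd model of Maury, Roudneff-Chupin and Santambrogio \cite{MRS}, see also \cite{DM}. To our knowledge, for $d\ge2$ there is neither an existence theorem with energy control for the coupled hard congestion system nor a justification of the limit $\ep\to0$.

\bigskip
We address both questions, for large data and on arbitrary time intervals. As in \cite{CFZ}, we use convex integration in the spirit of De Lellis and Sz\'ekelyhidi \cite{DS}. As in \cite{SW,CVY}, we start it from a dissipative approximation. The constraint $(1-\rho)\pi=0$ creates three difficulties which are absent from those works.

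First, the constraint is destroyed by mollification, so smooth subsolutions are not available. We regularise only $w$ and always solve the constrained continuity equation exactly. The density and the pressure stay rough.

Second, the errors are then small only in an integral norm. Divergence-free oscillations, which suffice in \cite{CFZ}, generate positive semidefinite stresses and cannot absorb such errors at a small cost. We need oscillations of the pressure too, as for the porous media equation \cite{CFG}, but pressure exists only where $\rho=1$. We therefore create congestion. A perturbation of $w$ that is small in $L^\infty$ compresses the flow into a family of thin moving layers with $\rho=1$, and the whole stress is carried by these layers. The oscillations inside them are concentrated, an idea that comes from \cite{BV,MS}.

Third, the pressure jumps in time when congested zones merge, and any perturbation shifts the jumps. Errors are thus not small uniformly in time, which is what a pointwise energy bound requires. We remove them by a finite-dimensional feedback. The same feedback compares $\ep>0$ with $\ep=0$.

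\bigskip
The results are stated in Section \ref{S2}. Section \ref{S3} constructs approximate solutions, and Section \ref{S4} proves their stability uniformly in $\ep$. Exact solutions are obtained in Section \ref{S5}, and the limit $\ep\to0$ is taken in Section \ref{S6}. The Appendix contains a decomposition of stresses.

\section{Approximation and main results}\label{S2}

We write $\|\cdot\|_r$ for the norm of $L^r(\T^d)$ and $(\Div(a\otimes b))_i=\partial_j(a_ib_j)$. For $g$ with zero mean, $\|g\|_{-1}=\|\nabla\Delta^{-1}g\|_2$. The time $T>0$ is arbitrary. The data satisfy, for some $c_0>0$,
\begin{equation}\label{H1}
w^0\in C^\infty(\T^d;\mathbb R^d),\qquad \rho^0\in L^\infty(\T^d),\qquad c_0\le\rho^0\le1,\qquad\bar\rho:=\int\rho^0dx<1 .
\end{equation}
We set $E^0=\int\rho^0|w^0|^2dx$. For $\ep>0$ we take the same $w^0$ and any smooth densities with
\begin{equation}\label{H2}
c_0\le\rho^0_\ep<1,\qquad\int\rho_\ep^0dx=\bar\rho,\qquad\rho^0_\ep\rightharpoonup\rho^0\ \text{in }L^2,\qquad\|\pi_\ep(\rho_\ep^0)\|_{H^1}\le C .
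\end{equation}
Such densities exist: mollify $(1-\delta)\rho^0+\delta\bar\rho$ at scale $\delta$ and let $\delta=\delta(\ep)$ tend to zero slowly. If $\rho^0$ is smooth and less than $1$, one may take $\rho^0_\ep=\rho^0$. For $\ep=0$ we put $\rho_\ep^0=\rho^0$.

A \emph{weak solution} is a triple
\[
\rho\in C([0,T];H^{-1}),\qquad w\in L^2((0,T)\times\T^d),\qquad\pi\in L^2(0,T;H^1),
\]
which satisfies \eqref{closure} almost everywhere and \eqref{sys} in the sense of distributions, including the initial conditions for $\rho$ and $\rho w$.

In our approximation the continuity equation and the closure hold exactly, and a force is allowed in the momentum equation. Let $\mathcal W$ be the set of fields $W$ with $W,\pt W\in L^\infty(0,T;C^k)$ for all $k$. The problem
\begin{equation}\label{D}
\pt\rho+\Div(\rho W)=\Delta\pi,\qquad(\rho,\pi)\text{ satisfies \eqref{closure}},\qquad\rho(0)=\rho_\ep^0,
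\end{equation}
has a unique solution, see Section \ref{S3}. We write $(\rho,W)\in\A_\ep$ if $W\in\mathcal W$, $W(0)=w^0$, $\rho$ solves \eqref{D}, and $\int\rho W dx$ is constant in time. To such a pair we associate
\[
q=\rho W-\nabla\pi,\qquad f=\pt(\rho W)+\Div(W\otimes q)=\rho\,\pt W+q\cdot\nabla W,\qquad E(t)=\int\rho|W|^2dx .
\]
The \emph{force} $f$ has zero mean. We measure it by
\[
\|f\|_*=\sup\{\langle f,\varphi\rangle:\ \|\nabla\varphi\|_4\le1\}=\min\{\|\Sigma\|_{4/3}:\ f=\Div\Sigma\}.
\]

\begin{thm}\label{T1}
Let $d\ge2$, assume \eqref{H1}, and let $e>E^0$. Then the hard congestion system has a weak solution $(\rho,w,\pi)$ with data $(\rho^0,w^0)$ such that
\begin{equation}\label{energy}
\int\rho|w|^2dx=e\qquad\text{for a.e. }t\in(0,T).
\end{equation}
\end{thm}

\begin{thm}\label{T2}
Assume in addition \eqref{H2}.
\begin{enumerate}
\item The solution in Theorem \ref{T1} can be chosen so that the following holds. For all small $\ep>0$ there is a weak solution $(\rho_\ep,w_\ep)$ of \eqref{AR} with data $(\rho_\ep^0,w^0)$ which satisfies \eqref{energy}, and as $\ep\to0$
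\begin{align*}
&\rho_\ep\to\rho&&\text{in }C([0,T];H^{-1})\text{ and weakly-* in }L^\infty,\\
&\sqrt{\rho_\ep}\,(w_\ep-w)\to0&&\text{strongly in }L^2((0,T)\times\T^d),\\
&\nabla\pi_\ep(\rho_\ep)\to\nabla\pi&&\text{strongly in }L^2((0,T)\times\T^d).
\end{align*}
\item There is another family of weak solutions, with the same data and the same energy, such that $(\rho_\ep,w_\ep,\pi_\ep(\rho_\ep))$ converges in $C([0,T];H^{-1})\times L^1\times(L^2(0,T;H^1)\text{-weak})$ to a triple which is not a weak solution of the hard congestion system.
\end{enumerate}
\end{thm}

\begin{cor}\label{C}
Assume \eqref{H1} and let $\delta>0$. There are data $(\rho^*,w^*)$ with
\[
\|\rho^*-\rho^0\|_{-1}+\int\rho^*|w^*-w^0|^2dx\le\delta
\]
for which the hard congestion system has a weak solution whose energy equals $\int\rho^*|w^*|^2dx$ for a.e.\ $t$. Along a sequence $\ep\to0$, this solution is the limit, in the sense of Theorem \ref{T2}(1), of weak solutions of \eqref{AR} which conserve their initial energy. Their data satisfy $\rho^*_\ep\to\rho^*$ in $H^{-1}$ and $\sqrt{\rho_\ep^*}(w_\ep^*-w^*)\to0$ in $L^2$.
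\end{cor}

\begin{rmk}
The essential point in \eqref{energy} is that $e-E^0$ is arbitrarily small. We do not reach $e=E^0$ for prescribed data, only for the dense set of Corollary \ref{C}. For the incompressible Euler equations this last step was taken recently by Demmel and Wiedemann \cite{DW}. They use the convexity of the set of subsolutions, which the constraint $(1-\rho)\pi=0$ rules out here. Our solutions are not unique, and we make no claim of local entropy inequalities.
\end{rmk}

\begin{rmk}
The condition $\bar\rho<1$ and the $H^1$ bound in \eqref{H2} correspond to hypotheses in \cite{CNPZ}. No artificial viscosity is added to \eqref{AR}. Theorem \ref{T2}(2) shows that, in this class of solutions, the limit cannot be a compactness theorem and a selection is necessary.
\end{rmk}

\section{Existence of approximate solutions}\label{S3}

\subsection{Basic energy estimates}

In this subsection and the next, $W\in H^1(0,T;C^k)$ for all $k$. The results are essentially known, see \cite{MRS,DM} and, for estimates in $H^{-1}$, \cite{DDP}. We prove them in the form we need. Let
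\[
H_\ep(s)=\int_0^s\pi_\ep(r)\,dr,\qquad S_\ep(s)=(1-s)\pi_\ep(s)+H_\ep(s)=\int_0^s(1-r)\pi_\ep'(r)\,dr .
\]
For every $\delta\in(0,1)$ we have $S_\ep(s)\le\delta\pi_\ep(s)+\pi_\ep(1-\delta)$. Hence $S_\ep(\rho)\to0$ in $L^1$ as $\ep\to0$ whenever $\pi_\ep(\rho)$ stays bounded in $L^1$.

\begin{lem}\label{Lsoft}
For $\ep>0$, problem \eqref{D} has a unique solution. It is smooth in $x$ and satisfies $c_0\exp(-\int_0^t\|\Div W\|_\infty)\le\rho<1$ and
\begin{equation}\label{en}
\iint|\nabla\pi|^2\le\iint\rho W\cdot\nabla\pi+\int S_\ep(\rho^0_\ep),\qquad\|\pi(t)\|_2\le C(\|\nabla\pi(t)\|_2+\ep).
\end{equation}
In particular, if $\rho W$ is bounded in $L^2_{t,x}$, then $\pi$ is bounded in $L^2_tH^1_x$ and $\iint S_\ep(\rho)\to0$ uniformly as $\ep\to0$.
\end{lem}

\begin{proof}
By the classical theory of quasilinear parabolic equations, it suffices to keep $\rho$ away from $0$ and $1$. The lower bound is the minimum principle. For the upper bound, let $\psi=\Delta^{-1}\Div W$ and $\hat\rho=\pi_\ep^{-1}(L(t)+\psi)$. Then
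\[
\pt\hat\rho+\Div(\hat\rho W)-\Delta\pi_\ep(\hat\rho)=\frac{L'+\pt\psi+W\cdot\nabla\psi}{\pi_\ep'(\hat\rho)}-(1-\hat\rho)\Div W .
\]
Since $(1-s)\pi_\ep'(s)\le C\pi_\ep(s)$ for $s\ge\frac12$, the function $\hat\rho$ is a supersolution if $L(0)$ is large and $L'=\|\pt\psi+W\cdot\nabla\psi\|_\infty+C\|\Div W\|_\infty(L+\|\psi\|_\infty)$.

Testing the equation with $\pi$ gives the first inequality in \eqref{en}. The set $\{\rho(t)\le(1+\bar\rho)/2\}$ has measure at least $(1-\bar\rho)/(1+\bar\rho)$, and $\pi\le C\ep$ there. The Poincar\'e inequality gives the second one.
\end{proof}

\begin{lem}\label{Lhard}
For $\ep=0$, problem \eqref{D} has a unique solution. With $u=W-\nabla\pi$ we have $q=\rho u$ and, for a.e.\ $t$,
\begin{equation}\label{orth}
\int q\cdot\nabla\pi\,dx=0,\qquad\int\rho|u|^2dx+\|\nabla\pi\|_2^2=\int\rho|W|^2dx .
\end{equation}
If $(\wt\rho,\wt\pi)$ solves \eqref{D} with some $\ep\ge0$ and drift $\wt W$, then $Y=\|\wt\rho-\rho\|_{-1}$ satisfies
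\begin{equation}\label{H-1}
\frac{d}{dt}Y^2\le C(1+\|\nabla W\|_\infty)Y^2+\|\wt W-W\|_2^2+2\int(1-\wt\rho)\wt\pi\,dx .
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{Lsoft}, a subsequence of the solutions with $\ep>0$ converges as $\ep\to0$, with $\rho_\ep\to\rho$ in $C_tH^{-1}_x$ and $\pi_\ep\rightharpoonup\pi$ in $L^2_tH^1_x$. These convergences allow us to pass to the limit in $\iint(1-\rho_\ep)\pi_\ep\to0$. This proves existence. As $\nabla\pi=0$ a.e.\ in $\{\rho<1\}$, we have $q=\rho u$.

Let $t_0$ be a Lebesgue point of $q:(0,T)\to L^2$ at which \eqref{closure} holds and $\pi(t_0)\in H^1$. The function $t\mapsto\int\pi(t_0)(1-\rho(t))dx$ is nonnegative and vanishes at $t_0$. Its derivative $-\int q(t_0)\cdot\nabla\pi(t_0)dx$ is therefore zero, and \eqref{orth} follows.

With $\Delta\psi=\wt\rho-\rho$ we have
\[
\frac12\frac d{dt}Y^2=-\int\Delta\psi\,\nabla\psi\cdot W-\int\wt\rho\,\nabla\psi\cdot(\wt W-W)-\int(\wt\rho-\rho)(\wt\pi-\pi).
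\]
The first term equals $\int\nabla W:(\nabla\psi\otimes\nabla\psi-\frac12|\nabla\psi|^2I)$. In the last one, $(\wt\rho-\rho)(\wt\pi-\pi)\ge-(1-\wt\rho)\wt\pi$. This gives \eqref{H-1} and the uniqueness of $\rho$. The equation then determines $\nabla\pi$. It determines $\pi$ as well, because $\pi$ vanishes on the set $\{\rho(t)<1\}$, which has positive measure.
\end{proof}

The first identity in \eqref{orth} used only the closure and $\pt\rho+\Div q=0$ with $q\in L^2$. It thus holds for every weak solution with $\ep=0$.

\subsection{Lower bound on the density}

\begin{lem}\label{Llow}
Let $\ep=0$ and $\rho(t_0)\ge c>0$. For a trajectory $X$ of $W$ set $D(s,t)=\int_s^t\Div W(\sigma,X(\sigma))\,d\sigma$. Then, for $t\ge t_0$ and almost every trajectory,
\[
\rho(t,X(t))\ge r(t,X(t)):=\min\Big\{c\,e^{-D(t_0,t)},\ \min_{t_0\le s\le t}e^{-D(s,t)}\Big\}.
\]
In particular $\rho(t)\ge c\exp(-\int_{t_0}^t\|\Div W\|_\infty)$.
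\end{lem}

\begin{proof}
The function $r$ is Lipschitz and $0<r\le1$. Since $r\,e^{D(t_0,t)}$ is nonincreasing along trajectories, $\pt r+\Div(rW)\le0$. Mollify $(1-\delta)e^{-\delta(t-t_0)}r$ in space at a scale much smaller than $\delta$. The result $r_\delta$ takes values in a compact subset of $(0,1)$, and $\pt r_\delta+\Div(r_\delta W)$ is bounded above by a negative constant. Since $\Delta\pi_\ep(r_\delta)=O(\ep)$, it is a subsolution of \eqref{D} for small $\ep>0$. Compare it with the solutions that start at $t_0$ from approximations of $\rho(t_0)$ as in \eqref{H2}, bounded below by $c$. Then let $\ep\to0$ and $\delta\to0$.
\end{proof}

\subsection{Construction of the desired velocity}

\begin{prop}\label{Pbase}
For every $\eta>0$ there is $(\rho,W)\in\A_0$ with $\|f(t)\|_*\le\eta$ and $E(t)\le E^0+\eta$ for a.e.\ $t$.
\end{prop}

\begin{proof}
Let $M=\|w^0\|_\infty+1$. We define a scheme at a scale $h$, run it until the force is about to become too large, and restart it at a smaller scale. The constants $C$ depend only on $M$ and $d$. The terms $O(h)$ may depend on the smooth datum of the current run. The scheme uses density-weighted averages of the kind familiar from alignment models \cite{Sh}.

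\emph{Step 1: the scheme.} Let $K(x)=c_dh^{-d}\exp(-\sqrt{1+|x/h|^2})$ on $\mathbb R^d$, with $\int K=1$. Note that $|\nabla K|\le K/h$. Set
\[
R=K*\rho,\qquad Q=K*q,\qquad A\varphi=\frac{K*(\rho\varphi)}{R}.
\]
We couple \eqref{D}, for $\ep=0$, with
\begin{equation}\label{scheme}
\pt\omega+\frac QR\cdot\nabla\omega=\frac{AV-\omega}{h},\qquad V=K*\omega,\qquad\omega(0)=w^0,
\end{equation}
\[
W=V+r-b(t),\qquad r=w^0-K*w^0,\qquad b(t)=\bar\rho^{-1}\int(\rho(t)-\rho^0)\,r\,dx .
\]
Here $\|r\|_{C^1}=O(h)$ and $W(0)=w^0$.

A solution exists by Schauder's theorem, applied to $W\mapsto(\rho,q)\mapsto\omega\mapsto V+r-b$. Indeed, \eqref{scheme} is linear in $\omega$ and the maximum principle gives $|\omega|\le\|w^0\|_\infty$. This bounds the new field in every $C^k_x$, independently of the input. For inputs obeying these bounds, $R$ is bounded below by Lemma \ref{Llow} and $q$ is bounded in $L^\infty_tL^2_x$ by \eqref{orth}. The time derivative of the new field is then bounded in every $C^k_x$ as well. The map is continuous, because uniform convergence of $W$ implies convergence of $\rho$ in $C_tH^{-1}_x$ and weak convergence of $q$.

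\emph{Step 2: the energy.} Since $\pt R+\Div Q=0$, we have
\begin{equation}\label{cons}
\pt(R\omega)+\Div(\omega\otimes Q)=h^{-1}\big(K*(\rho V)-R\omega\big).
\end{equation}
Hence $\int\rho V=\int R\omega$ is constant, and so is $\int\rho W$. Let $d\mathfrak m=K(x-y)\rho(x)\,dx\,dy$ for $x\in\T^d$ and $y\in\mathbb R^d$, and set
\[
G(t)=\int|\omega(y)-V(x)|^2d\mathfrak m=\int R|\omega|^2-\int\rho|V|^2 .
\]
Then $G(0)=O(h)$, and \eqref{cons} gives $\frac d{dt}\int R|\omega|^2=-2G/h$. Consequently
\begin{equation}\label{diss}
E(t)\le E(0)-\frac2h\int_0^tG\,ds+O(h).
\end{equation}

\emph{Step 3: the force.} Let $f_1=\pt(\rho V)+\Div(V\otimes q)$. Then $f-f_1=q\cdot\nabla r-\rho b'$ has zero mean and is $O(h)$ in $L^2$. For a smooth field $\varphi(x)$ we have $\int\rho V\cdot\varphi=\int R\omega\cdot A\varphi$ and
\[
R\,\pt A\varphi(y)=\int q(x)\cdot\nabla K(x-y)\,\big(\varphi(x)-A\varphi(y)\big)dx+K*(q\cdot\nabla\varphi)(y).
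\]
Together with \eqref{cons} this yields
\begin{align*}
\langle f_1,\varphi\rangle={}&\iint\omega(y)\cdot\Big[K(x-y)\,q(x)\cdot\nabla A\varphi(y)+q(x)\cdot\nabla K(x-y)\big(\varphi(x)-A\varphi(y)\big)\Big]dx\,dy\\
&+\frac1h\int\big(V(x)-\omega(y)\big)\cdot A\varphi(y)\,d\mathfrak m .
\end{align*}
For fixed $x$, the integral in $y$ of the square bracket vanishes. We may therefore replace $\omega(y)$ by $\omega(y)-V(x)$ in the first line. Similarly, we may replace $A\varphi(y)$ by $A\varphi(y)-\varphi(x)$ in the second line.

The function $A\varphi(y)$ is the conditional expectation of $\varphi(x)$ given $y$, with respect to $\mathfrak m$. So $N(x,y)=h^{-1}|\varphi(x)-A\varphi(y)|$ satisfies
\[
\|N\|_{L^4(\mathfrak m)}\le2h^{-1}\|\varphi(x)-\varphi(y)\|_{L^4(\mathfrak m)}\le C\|\nabla\varphi\|_4 .
\]
Since $|\nabla K|\le K/h$, the function $|\nabla A\varphi(y)|$ is bounded by the conditional expectation of $N$. Using $q=\rho u$, \eqref{orth} and $|\omega|\le M$, we obtain
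\begin{equation}\label{f1}
\|f_1\|_*\le C\big(1+\|u\|_{L^2(\mathfrak m)}\big)\|\omega(y)-V(x)\|_{L^4(\mathfrak m)}\le CG^{1/4}.
\end{equation}
Moreover $\frac d{dt}\int\rho|V|^2=2\langle f_1,V\rangle$ and $|\nabla V|\le M/h$. Hence $G'\le C/h$.

\emph{Step 4: restarting.} Choose $G_*$ with $CG_*^{1/4}=\eta/2$, where $C$ is the constant in \eqref{f1}. Let $t_1$ be the first time at which $G=G_*$, or $t_1=T$ if there is none. For small $h$ we have $G(0)\le G_*/2$, and $\|f\|_*\le\eta$ on $(0,t_1)$.

If $t_1<T$, then $G\ge G_*/2$ on an interval of length $G_*h/(2C)$ before $t_1$. By \eqref{diss}, for small $h$,
\[
E(t_1)\le E(0)-\sigma,\qquad\sigma=G_*^2/(4C).
\]
The number $\sigma$ depends only on $\eta$, $M$ and $d$. We restart at $t_1$ from $(\rho(t_1),W(t_1))$, which again satisfies \eqref{H1} with a smaller $c_0$. In the $n$-th run we take $h$ so small that $\|W\|_\infty$ and $E$ increase by at most $2^{-n}\min\{1,\eta\}$. The bound $M$ then holds for all runs. Each completed run lowers the energy by $\sigma$, so $T$ is reached after finitely many runs.
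\end{proof}

\section{Estimates uniform in $\ep$}\label{S4}

The next proposition treats three perturbations of an element of $\A_0$ at once: a change of the drift, a change of the force, and the passage to $\ep>0$. Its conclusions are uniform in time, although the pressure is not stable uniformly in time.

Given $(\rho,W)\in\A_0$ and $\Lambda\ge1$, set $s_0=0$ and, for $\ep>0$,
\[
s_\ep=\|\rho_\ep^0-\rho^0\|_{-1}+\sup\Big(\iint S_\ep(\wt\rho)\Big)^{1/2}.
\]
The supremum is taken over the solutions $\wt\rho$ of \eqref{D} whose drift is bounded by $\|W\|_\infty+\Lambda+1$. By Lemma \ref{Lsoft}, $s_\ep\to0$ as $\ep\to0$.

\begin{prop}\label{Pstab}
Let $(\rho,W)\in\A_0$, $\Lambda\ge1$ and $\delta>0$. There are $s_*,C_1>0$ with the following property. Let $\ep\in[0,1]$, and let $U\in\mathcal W$ satisfy $U(0)=0$ and $\|U\|_{W^{1,\infty}_{t,x}}\le\Lambda$. Let $g$ have zero spatial mean and $\|g\|_{L^\infty_tL^2_x}\le\Lambda$. If
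\[
s:=s_\ep+\sup_t\|U\|_2+\sup_t\Big\|\int_0^t(g-f)\Big\|_2\le s_*,
\]
then there is $(\wt\rho,\wt W)\in\A_\ep$ with $\wt W=W+U+Z$ and
\[
\sup_t\Big(\|Z\|_{C^1}+\|\wt\rho-\rho\|_{-1}+|\wt E-E|\Big)\le C_1s,\qquad\esssup_t\|\wt f-g\|_*\le\delta .
\]
\end{prop}

\begin{proof}
Let $P_N$ be the projection onto the space $X_N$ of trigonometric polynomials with frequencies $|k|\le N$. Constants $C$ do not depend on $N$, while constants $C_N$ may. Put $\xi=\nabla\Delta^{-1}(\wt\rho-\rho)$, $Y=\|\xi\|_2$ and
\[
\mathcal B=\wt\rho\wt W-\rho W-\Div(W\otimes\xi).
\]
We look for $Z(t)\in X_N$ with $Z(0)=0$ such that
\begin{equation}\label{feedback}
P_N\mathcal B(t)=P_N\mathcal B(0)+P_N\int_0^t(g-f).
\end{equation}

\emph{Step 1: construction of $Z$.} If $\|Z\|_{C^1}\le1$, Lemmas \ref{Lsoft} and \ref{Llow} give $\wt\rho\ge c>0$, with $c$ independent of $N$ and $\ep$. The operator $P_N\wt\rho$ is then invertible on $X_N$. Hence \eqref{feedback} expresses $Z$ in terms of $\wt\rho$, with
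\begin{equation}\label{Zb}
\|Z(t)\|_{C^1}\le C_N(Y(t)+s).
\end{equation}
Compose the map $Z\mapsto\wt\rho\mapsto Z$ with the radial retraction onto the unit ball of $(X_N,\|\cdot\|_{C^1})$. The composition is continuous. Its values are bounded in $H^1(0,T;X_N)$, since $\pt\wt\rho$ is bounded in $L^2_tH^{-1}_x$. By Schauder's theorem it has a fixed point, which still satisfies \eqref{Zb}. Inserting \eqref{Zb} in \eqref{H-1} and applying Gronwall's lemma, we get
\[
Y+\|Z\|_{C^1}\le C_Ns .
\]
For small $s$ the retraction is inactive, so \eqref{feedback} holds. The bound $|\wt E-E|\le C_Ns$ follows as well.

\emph{Step 2: low frequencies.} Let $\mathbb P$ be the projection onto divergence-free fields, constants included. Then $\wt q-q=\mathbb P(\wt\rho\wt W-\rho W)-\pt\xi$. Therefore
\[
\wt f-f=\pt\mathcal B+\Div\Big[\pt W\otimes\xi+W\otimes\mathbb P(\wt\rho\wt W-\rho W)+(\wt W-W)\otimes\wt q\Big].
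\]
By \eqref{feedback}, $P_N(\wt f-g)$ equals $P_N$ applied to the divergence term. Hence $\wt f$ has zero mean and
\begin{equation}\label{low}
\|P_N(\wt f-g)\|_2\le C_Ns\,(1+\|\wt q\|_2).
\end{equation}

\emph{Step 3: high frequencies.} Suppose $C_Ns\le1$. Test $\wt f=\wt\rho\,\pt\wt W+\wt q\cdot\nabla\wt W$ with $\pt Z\in X_N$. By \eqref{low} and $\wt\rho\ge c$,
\begin{equation}\label{Zt}
\|\pt Z\|_2\le C(1+\|\wt q\|_2).
\end{equation}
If $\ep=0$, then $\|\wt q\|_2\le C$ by \eqref{orth}. If $\ep>0$, the function $z=\pt\wt\rho$ solves
\[
\pt z+\Div(z\wt W+\wt\rho\,\pt\wt W)=\Delta(\pi_\ep'(\wt\rho)z).
\]
The computation that gave \eqref{H-1} now gives
\[
\frac d{dt}\|z\|_{-1}\le C\|z\|_{-1}+\|\pt\wt W\|_2 .
\]
We have $\|\wt q\|_2\le C+\|z\|_{-1}$, and $\|z(0)\|_{-1}\le C$ by \eqref{H2}. With \eqref{Zt} and Gronwall's lemma, we find $\|\wt q\|_2\le C$ again.

In both cases $\wt W\in\mathcal W$ and $\|\wt f\|_2\le C$. Combining this with \eqref{low},
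\[
\|\wt f-g\|_*\le C/N+C_Ns .
\]
We choose first $N$ and then $s_*$.
\end{proof}

\section{Proof of Theorem \ref{T1}, existence of weak solutions}\label{S5}

In this section $\ep\ge0$ is fixed. For $\ep>0$, we call an element of $\A_\ep$ \emph{smooth} if it is $C^\infty$ in $(t,x)$. For $\ep=0$ this word imposes no condition. We put
\begin{align*}
\vartheta&=1,&[g]&=\sup_t\|g\|_{-1}&&\text{if }\ep=0,\\
\vartheta&=\rho,&[g]&=\sup_t\|g\|_\infty&&\text{if }\ep>0.
\end{align*}

\subsection{The cost of a force}

A \emph{wave} consists of $k\in\mathbb Z^d\setminus\{0\}$, a smooth function $\alpha\ge0$, and a smooth field $B$ with $B\cdot k=0$. Its amplitude is $a=B+\alpha k/|k|$. It will produce the stress $a\otimes B$ and the energy $\int|a|^2$. The following lemma, proved in the Appendix, is where we use $d\ge2$.

\begin{lem}\label{Ldec}
There is $C_0=C_0(d)$ with the following property. If $\|f\|_*<\infty$ and $\delta>0$, there are finitely many waves such that
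\[
\sum_l\int|a_l|^2\le C_0\|f\|_*+\delta,\qquad\Big\|f+\sum_l\Div(a_l\otimes B_l)\Big\|_*\le\delta .
\]
\end{lem}

We define the cost of a force by
\[
\cc(f)=\inf\Big\{\sum_l\int|a_l|^2+C_0\Big\|f+\sum_l\Div(a_l\otimes B_l)\Big\|_*\Big\},
\]
the infimum being over finite families of waves. The functional $\cc$ is subadditive and positively homogeneous, and
\begin{equation}\label{cost}
\cc(f)\le C_0\|f\|_*,\qquad|\langle f,\varphi\rangle|\le C\,\cc(f)\|\nabla\varphi\|_\infty .
\end{equation}
So $\cc$ is convex and Lipschitz for $\|\cdot\|_*$. By Lemma \ref{Ldec}, the infimum can be approached by families whose remainder is arbitrarily small. We call $(\rho,W)\in\A_\ep$ \emph{strict} if
\[
\esssup_t\big(E(t)+\cc(f(t))\big)<e .
\]
Proposition \ref{Pbase} and \eqref{cost} show that $\A_0$ contains strict elements.

\begin{lem}\label{Ltime}
Let $(\rho,W)\in\A_\ep$ and $\delta>0$. There are a smooth $(\wt\rho,\wt W)\in\A_\ep$ and $g\in C([0,T];L^2)$ with zero mean such that, for a.e.\ $t$,
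\[
\|\wt f-g\|_*+\|\wt W-W\|_\infty+|\wt E-E|+[\wt\rho-\rho]\le\delta,\qquad\wt E+\cc(g)\le\esssup_t(E+\cc(f))+\delta .
\]
\end{lem}

\begin{proof}
Fix $0\le\phi\in C_c^\infty(0,T)$ with integral $1$, and write $v_\tau(t)=\int v((1-\tau)t+\tau\sigma)\phi(\sigma)d\sigma$. We take $g=f_\tau$ with $\tau$ small. The last inequality follows from the others, the convexity of $\cc$ and the continuity of $E$. If $\ep=0$, we apply Proposition \ref{Pstab} with $U=0$.

If $\ep>0$, we set
\[
\wt q=(1-\tau)\big(q_\tau-q_\tau(0)\big)+q(0),\qquad\wt\rho=\rho_\ep^0-\int_0^t\Div\wt q,\qquad\wt\rho\wt W=\wt q+\nabla\pi_\ep(\wt\rho).
\]
As $q$ is Lipschitz in time with smooth values, $(\wt\rho,\pt\wt\rho,\wt q)\to(\rho,\pt\rho,q)$ uniformly, together with all space derivatives. Also $\pt\wt q=(1-\tau)^2(\pt q)_\tau$. Since $f-\pt q$ is continuous in time, $\wt f-f_\tau\to0$ uniformly.
\end{proof}

\subsection{Congested layers and oscillations}

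\begin{prop}\label{Pwave}
Let $(\rho,W)\in\A_\ep$ be smooth, let $(k,\alpha,B)$ be a wave that depends smoothly on $t$, and let $\delta>0$. There are $\zeta\in C^\infty([0,T];[0,1])$ with $|\{\zeta<1\}|\le\delta$ and a smooth $(\rho^\sharp,W^\sharp)\in\A_\ep$ such that, for a.e.\ $t$,
\begin{gather*}
\|f^\sharp-f-\zeta^2\Div(a\otimes B)\|_*+\Big|E^\sharp-E-\zeta^2\!\int|a|^2\Big|\le\delta,\\
\int\vartheta|W^\sharp-W|^2\le\int|a|^2+\delta,\qquad\|W^\sharp-W\|_1+[\rho^\sharp-\rho]\le\delta .
\end{gather*}
\end{prop}

Fix $0\le F\in C_c^\infty(-1,1)$ with $\int(F')^2=1$. For $\mu<1/2$, let $F_\mu$ be the $1$-periodic extension of $\mu^{1/2}F(\cdot/\mu)$. Over one period,
\begin{equation}\label{prof}
\|F_\mu'\|_2=1,\qquad\|F_\mu'\|_{4/3}\le C\mu^{1/4},\qquad\|F_\mu\|_\infty\le C\mu^{1/2}.
\end{equation}

\begin{proof}[Proof for $\ep=0$]
We choose the parameters $\tau,\lambda,\Gamma_i,\ell,\mu$ in this order. Each error is made much smaller than $\delta$.

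\emph{Step 1: phases.} Divide $[0,T]$ into intervals $I_i=[t_i,t_{i+1}]$ of length $\tau$. On $I_i$ solve
\[
\pt\Phi+W\cdot\nabla\Phi=0,\qquad\Phi(t_i,x)=k\cdot x .
\]
Then $\Phi-k\cdot x$ is periodic. Set
\[
n=\nabla\Phi,\qquad\nu=n/|n|,\qquad\hat B=B-(B\cdot\nu)\nu,\qquad\hat a=\hat B+\alpha\nu .
\]
Since $|n-k|\le C\tau$, we can fix $\tau$ so that $\hat a,\hat B$ are uniformly as close to $a,B$ as we wish.

Choose smooth cut-offs $\theta,\zeta:[0,T]\to[0,1]$ that vanish near every $t_i$, with $|\{\zeta<1\}|\le\delta$. We require that, for some $\tau'>0$ and some open neighbourhood $J$ of $\operatorname{supp}\zeta$, we have $\theta=1$ on $[t-\tau',t]$ for all $t\in J$.

\emph{Step 2: frequency.} Let $\lambda\in\mathbb N$ and write $\kappa=F_\mu'(\lambda\Phi)$. The function $(F_\mu')^2-1$ has a periodic primitive $\Theta_\mu$ with $|\Theta_\mu|\le2$, and
\[
\kappa^2-1=\lambda^{-1}|n|^{-2}\,n\cdot\nabla\big[\Theta_\mu(\lambda\Phi)\big].
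\]
As $\hat B\cdot n=0$, we have $\Div((\kappa^2-1)\hat a\otimes\hat B)=(\kappa^2-1)\Div(\hat a\otimes\hat B)$. One integration by parts gives
\begin{equation}\label{osc}
\big\|\Div\big((\kappa^2-1)\hat a\otimes\hat B\big)\big\|_*+\Big|\int(\kappa^2-1)|\hat a|^2\Big|\le\frac C\lambda,
\end{equation}
with $C$ independent of $\mu$. We fix $\lambda$ large.

\emph{Step 3: congested layers.} Let $\chi\in C_c^\infty(-2,2)$ with $\chi(y)=y$ for $|y|\le1$. For $\ell<1/4$ set $y=(\lambda\Phi-j)/\ell$, where $j$ is the integer nearest to $\lambda\Phi$. On $I_i$ define
\[
U=-\Gamma_i\,\theta(t)\,\frac\ell\lambda\,\chi(y)\,\frac n{|n|^2}.
\]
With $L=\|\Div W\|_\infty+1$, the constants $\Gamma_i\ge L$ are chosen successively so that
\[
\Gamma_i\tau'\ge L\tau+|\log\underline c_i|,\qquad\underline c_i=c_0\exp\Big(-LT-\tau\|\chi'\|_\infty\sum_{j<i}\Gamma_j\Big).
\]
As $\ell\to0$, the field $U$ stays bounded in $W^{1,\infty}_{t,x}$. It has size $O(\ell)$ and is supported in a set of measure $O(\ell)$. Thus
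\[
\|U\|_2=O(\ell^{3/2}),\qquad\Div U=-\Gamma_i\theta\chi'(y)+O(\ell).
\]
Proposition \ref{Pstab} with $g=f$ gives $(\wt\rho,\wt W)\in\A_0$, where $\wt W=W+U+Z$. Its force is as close to $f$ as we wish, and
\[
\|Z\|_{C^1}+[\wt\rho-\rho]+|\wt E-E|=O(\ell^{3/2}).
\]
The correction $Z$ is therefore much smaller than the thickness of the layers. For small $\ell$, Lemma \ref{Llow} gives $\wt\rho(t_i)\ge\underline c_i$.

Along a trajectory of $\wt W$, and as long as $|y|\le1$,
\[
\dot y=-\Gamma_i\theta y+O(\ell^{1/2}),\qquad\Div\wt W\le L-\Gamma_i\theta .
\]
Let $t\in J\cap I_i$ and $|y(t)|<y_i:=\frac12e^{-\Gamma_i\tau}$. For small $\ell$, the trajectory stays in $\{|y|\le1\}$ on $[t_i,t]$. In the notation of Lemma \ref{Llow}, we have $D(s,t)\le0$ for $s\in[t-\tau',t]$, and $D(s,t)\le L\tau-\Gamma_i\tau'\le\log\underline c_i$ for $s\in[t_i,t-\tau']$. The lemma yields
\[
\wt\rho=1\quad\text{in}\quad\Omega:=\bigcup_i\{t\in J\cap I_i,\ |y|<y_i\}.
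\]
We now fix $\ell$. In $\Omega$ we have $\Delta\wt\pi=\Div\wt W$, and $\nabla\wt\pi\in L^\infty_tL^2_x$. By interior elliptic estimates, $\wt q$ is bounded on the set $\Omega'$ obtained by replacing $y_i$ with $y_i/2$.

\emph{Step 4: oscillations.} For $\mu<\ell\min_iy_i/2$ set
\begin{equation}\label{Psi}
\Psi=\frac{\zeta F_\mu(\lambda\Phi)}{\lambda|n|}\big(\alpha I+B\otimes\nu-\nu\otimes B\big),\qquad\pi'=\frac{\zeta F_\mu(\lambda\Phi)\,\alpha}{\lambda|n|},
\end{equation}
and let $m'=\Div\Psi$ and $q'=m'-\nabla\pi'$. These fields are supported in $\Omega'$. We have $\pi'\ge0$, and $\Div q'=0$ because $q'$ is the divergence of an antisymmetric matrix. Since $\wt\rho=1$ in $\Omega'$, the pair $(\wt\rho,\wt\pi+\pi')$ solves \eqref{D} exactly with the drift $W^\sharp=\wt W+m'$. So, with $\rho^\sharp=\wt\rho$, we have $(\rho^\sharp,W^\sharp)\in\A_0$ and
\[
f^\sharp-\wt f=\Div\big(\pt\Psi+\wt W\otimes q'+m'\otimes\wt q+m'\otimes q'\big).
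\]
By \eqref{prof},
\[
m'=\zeta\kappa\hat a+O(\mu^{1/2}),\qquad q'=\zeta\kappa\hat B+O(\mu^{1/2}),\qquad|\pt\Psi|\le C(|\kappa|+\mu^{1/2}).
\]
The first three terms in the bracket are $O(\mu^{1/4})$ in $L^{4/3}$, uniformly in time. The last one equals $\zeta^2\kappa^2\hat a\otimes\hat B$ up to an error of the same size. Likewise $\|m'\|_1=O(\mu^{1/4})$ and
\[
E^\sharp-\wt E=\zeta^2\int\kappa^2|\hat a|^2+O(\mu^{1/4}),\qquad\|m'\|_2^2=\zeta^2\int\kappa^2|\hat a|^2+O(\mu^{1/4}).
\]
In view of \eqref{osc}, it remains to take $\mu$ small.
\end{proof}

\begin{proof}[Proof for $\ep>0$]
No layers are needed. Let $\zeta$ vanish near $t=0$, with $|\{\zeta<1\}|\le\delta$. Take $\Phi=k\cdot x$, so that $\hat a=a$ and $\hat B=B$, and define $\Psi,\pi'$ by \eqref{Psi} with $\zeta$ replaced by $\zeta\sqrt\rho$. For fixed $\mu$ and large $\lambda$, define $\rho^\sharp$ by
\[
\pi_\ep(\rho^\sharp)=\pi_\ep(\rho)+\pi'+b(t),
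\]
where $b(t)$ is determined by $\int\rho^\sharp=\bar\rho$. The phase does not depend on time. Hence $\rho^\sharp-\rho$ and its first two time derivatives are $O_\mu(1/\lambda)$ in $L^\infty$. The field $j=-\nabla\Delta^{-1}\pt(\rho^\sharp-\rho)$ and its time derivative are then $O_\mu(1/\lambda)$ too.

Set $\rho^\sharp W^\sharp=\rho W+m'+j$. The corresponding flux is $q^\sharp=q+q'+j$, so $(\rho^\sharp,W^\sharp)$ is a smooth element of $\A_\ep$. Up to errors $O_\mu(1/\lambda)$ in $L^\infty$,
\[
W^\sharp-W=\zeta\kappa a/\sqrt\rho,\qquad q^\sharp-q=\zeta\kappa\sqrt\rho\,B .
\]
It follows that
\[
\|f^\sharp-f-\zeta^2\Div(\kappa^2a\otimes B)\|_*\le C\mu^{1/4}+O_\mu(1/\lambda),
\]
and the other quantities are estimated in the same way. We choose $\mu$ small, then $\lambda$ large, and use \eqref{osc}.
\end{proof}

\subsection{The iteration}

\begin{lem}\label{Lstep}
Let $(\rho,W)\in\A_\ep$ be strict and $\delta>0$. There is a strict $(\wt\rho,\wt W)\in\A_\ep$ with
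\[
\int_0^T(e-\wt E)\,dt+\sup_t\|\wt W-W\|_1+[\wt\rho-\rho]\le\delta,\qquad\iint\vartheta|\wt W-W|^2\le\int_0^T(e-E)\,dt+\delta .
\]
\end{lem}

\begin{proof}
Choose $\sigma\ll\delta$ with $E+\cc(f)\le e-4\sigma$, and then $\delta'\ll\sigma$. Lemma \ref{Ltime}, with $\delta'$ in place of $\delta$, gives a smooth pair $(\rho',W')$ with energy $E'$ and force $f'$, and a continuous function $g$.

Choose nearly optimal waves for $\cc(g(t))$ at finitely many times. Multiply them by smooth nonnegative functions of $t$ whose squares form a fine partition of unity. We obtain finitely many time-dependent waves with
\[
\Big\|f'+\sum_l\Div(a_l\otimes B_l)\Big\|_*\le C\delta',\qquad E'+\sum_l\int|a_l|^2\le e-3\sigma .
\]
Add one more wave, with $B=0$ and $\alpha=\alpha(t)$. It produces no stress, and we can choose it so that
\[
e-2\sigma\le E'+\sum_l\int|a_l|^2\le e-\sigma .
\]
Now apply Proposition \ref{Pwave} to these waves one after another, with total error at most $\delta'$. The result satisfies
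\[
\wt E=E'+\sum_l\zeta_l^2\int|a_l|^2+O(\delta'),\qquad\cc(\wt f)\le\sum_l(1-\zeta_l^2)\int|a_l|^2+O(\delta').
\]
Hence $\wt E+\cc(\wt f)\le e-\sigma/2$, and the new pair is strict. Outside a set of times of measure $\delta'$ we have $e-\wt E\le3\sigma$.

Finally, each increment of $W$ can be made arbitrarily small in $L^1$ after the previous ones, which are bounded, have been fixed. The increments are therefore almost orthogonal, and $\int\vartheta|\wt W-W|^2\le\sum_l\int|a_l|^2+\sigma\le e-E'$. This gives the last estimate.
\end{proof}

\begin{prop}\label{Pexact}
Let $(\rho^1,W^1)\in\A_\ep$ be strict and $\delta>0$. There is a weak solution $(\rho,w,\pi)$ with data $(\rho_\ep^0,w^0)$ which satisfies \eqref{energy} and
\[
\sup_t\|\rho-\rho^1\|_{-1}+\|w-W^1\|_{L^1_{t,x}}\le\delta,\qquad\iint\rho|w-W^1|^2\le2\int_0^T(e-E^1)\,dt+\delta .
\]
It is the limit of strict pairs $(\rho^j,W^j)$, with $\rho^j\to\rho$ in $C_tH^{-1}_x$, $W^j\to w$ in $L^2_{t,x}$ and $E^j\to e$ in $L^1(0,T)$. For $\ep>0$ it satisfies \eqref{en}, with $w$ in place of $W$.
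\end{prop}

\begin{proof}
Apply Lemma \ref{Lstep} repeatedly, with $\delta_j=4^{-j}\delta_0$ and $\delta_0$ small. If $\ep>0$, the densities converge uniformly. For small $\delta_0$ they stay in a compact subset of $(0,1)$ and within a factor $3/2$ of $\rho^1$. In both cases $W^j$ is a Cauchy sequence in $L^2_{t,x}$, and summing the increments gives the stated estimates.

The pressures $\pi^j$ are bounded in $L^2_tH^1_x$, by \eqref{en} or by \eqref{orth} and the Poincar\'e inequality. Along a subsequence $\pi^j\rightharpoonup\pi$, and then $q^j\rightharpoonup q=\rho w-\nabla\pi$ in $L^2$. The closure passes to the limit. For $\ep=0$ this is because $\rho^j\to\rho$ in $C_tH^{-1}_x$.

The strong convergence of $W^j$ gives $W^j\otimes q^j\rightharpoonup w\otimes q$ and $\rho^j|W^j|^2\rightharpoonup\rho|w|^2$. Since $\cc(f^j)\le e-E^j\to0$ in $L^1(0,T)$, \eqref{cost} shows that $f^j\to0$ when tested with any smooth function on $[0,T]\times\T^d$. So the limit solves \eqref{sys} with the given data and satisfies \eqref{energy}. Inequality \eqref{en} follows by lower semicontinuity.
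\end{proof}

Theorem \ref{T1} follows by applying Proposition \ref{Pexact}, with $\ep=0$, to the strict pair provided by Proposition \ref{Pbase}.

\section{Passage to the limit $\ep\to0$}\label{S6}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Part 1.} Let $(\rho,w,\pi)$ be the solution just constructed, and let $(\rho^j,W^j)\in\A_0$ be its strict approximations. Apply Proposition \ref{Pstab} to $(\rho^j,W^j)$ with $U=0$ and $g=f^j$. We find $\ep_j>0$ such that, for $0<\ep\le\ep_j$, there is a strict $(\wt\rho,\wt W)\in\A_\ep$ with
\[
\sup_t\Big(\|\wt W-W^j\|_\infty+\|\wt\rho-\rho^j\|_{-1}+|\wt E-E^j|\Big)\le1/j .
\]
We may assume that $\ep_j$ decreases to $0$. For $\ep\in(\ep_{j+1},\ep_j]$, let $(\rho_\ep,w_\ep)$ be the weak solution that Proposition \ref{Pexact} associates with $(\wt\rho,\wt W)$ and $\delta=1/j$. Then $\rho_\ep\to\rho$ in $C_tH^{-1}_x$, and
\[
\|\sqrt{\rho_\ep}(w_\ep-w)\|_{L^2_{t,x}}\le\Big(2\int_0^T(e-E^j)\,dt+\frac Cj\Big)^{1/2}+\frac Cj+\|W^j-w\|_{L^2_{t,x}}\longrightarrow0 .
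\]
In particular $\rho_\ep w_\ep\rightharpoonup\rho w$ in $L^2$.

Write $\pi_\ep$ for $\pi_\ep(\rho_\ep)$. By \eqref{en}, $\pi_\ep$ is bounded in $L^2_tH^1_x$ and $S_\ep(\rho_\ep)\to0$ in $L^1$. Any weak limit $\bar\pi$ satisfies $\Delta\bar\pi=\Delta\pi$ and $(1-\rho)\bar\pi=0$, so $\bar\pi=\pi$. Since $(1-\rho_\ep)\nabla\pi_\ep=\nabla S_\ep(\rho_\ep)$, we also have $\rho_\ep\nabla\pi_\ep\rightharpoonup\nabla\pi$ in $L^2$. Now \eqref{en} and \eqref{orth} give
\[
\limsup_{\ep\to0}\iint|\nabla\pi_\ep|^2\le\lim_{\ep\to0}\iint\rho_\ep w_\ep\cdot\nabla\pi_\ep=\iint w\cdot\nabla\pi=\iint|\nabla\pi|^2 .
\]
Hence $\nabla\pi_\ep$ converges strongly.

\emph{Part 2.} There is a strict $(\rho,W)\in\A_0$ whose force does not vanish identically. Indeed, if the pair from Proposition \ref{Pbase} has $f\equiv0$, apply Proposition \ref{Pwave} to it with $k=\mathbf e_1$, $\alpha=0$ and $B=\sigma(2+\sin2\pi x_2)\mathbf e_2$, first taking $\sigma$ small and then $\delta$ small.

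We repeat the construction of Part 1 with this single pair in place of all the $(\rho^j,W^j)$. The solutions obtained satisfy $\rho_\ep\to\rho$ in $C_tH^{-1}_x$ and $w_\ep\to W$ in $L^1$. As above, their pressures converge weakly to the pressure of $(\rho,W)$. The limit satisfies the momentum equation with the right-hand side $f\not\equiv0$, so it is not a weak solution.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Apply Theorem \ref{T2}(1) on $(0,T+1)$ with $e=E^0+\delta/2$. Choose a sequence $\ep\to0$ along which $\sqrt{\rho_\ep}(w_\ep-w)(\tau)\to0$ in $L^2$ for a.e.\ $\tau$. For a.e.\ $\tau$, all these solutions and their limit have energy $e$ at time $\tau$, and their momenta coincide with the weakly continuous representatives. As $\tau\to0$ through such times, $\rho(\tau)\to\rho^0$ in $H^{-1}$ and
\[
\int\rho(\tau)|w(\tau)-w^0|^2=e-2\int(\rho w)(\tau)\cdot w^0+\int\rho(\tau)|w^0|^2\longrightarrow e-E^0=\frac\delta2 .
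\]
We take a small such $\tau$ as the new initial time.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{Ldec}]
For a matrix field $\Sigma$, write $\tr\Sigma=\bar s+s$, with $\bar s$ constant and $s$ of zero mean. Set
\[
\mathcal T\Sigma=\Sigma-\frac{\bar s}dI-\frac1{d-1}\big(sI-\nabla^2\Delta^{-1}s\big).
\]
Then $\mathcal T\Sigma$ is trace-free and $\Div\mathcal T\Sigma=\Div\Sigma$. By the Calder\'on--Zygmund theorem, $\mathcal T$ is bounded on $L^{4/3}$.

The matrices $\mathbf e_i\otimes\mathbf e_j$ and $(\mathbf e_i+\mathbf e_j)\otimes(\mathbf e_i-\mathbf e_j)$ with $i\ne j$ span the trace-free matrices. We select a basis from them and normalise it as $\nu_l\otimes b_l$, where $\nu_l=k_l/|k_l|$, $|b_l|=1$ and $b_l\cdot k_l=0$. Let $B_0=\sum_lb_l\otimes b_l$.

Write $f=-\Div\Sigma$ with $\|\Sigma\|_{4/3}=\|f\|_*$. We use a form of Rubio de Francia's iteration. For a small $\theta=\theta(d)\in(0,1)$, the map
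\[
g\mapsto|\mathcal T\Sigma|+\theta|\mathcal T(gB_0)|
\]
is a contraction of $L^{4/3}$. Its fixed point $g\ge0$ satisfies $\|g\|_{4/3}\le C\|f\|_*$. The field $S=\mathcal T(\Sigma-gB_0)$ is trace-free, and
\[
|S|\le g/\theta,\qquad\Div(S+gB_0)=\Div\Sigma .
\]
Expand $S=\sum_l\sigma_l\,\nu_l\otimes b_l$, so that $|\sigma_l|\le Cg$. Put $\alpha_l=|\sigma_l|/\sqrt g$, with $\alpha_l=0$ where $g=0$. Put $B_l=\pm\sqrt g\,b_l$, with the sign of $\sigma_l$, either sign being allowed where $\sigma_l=0$. With $a_l=B_l+\alpha_l\nu_l$ we get
\[
\sum_la_l\otimes B_l=gB_0+S,\qquad\sum_l\int|a_l|^2\le C\int g\le C_0\|f\|_* .
\]
Finally, $\alpha_l$ and $B_l$ belong to $L^{8/3}$. Mollifying them preserves the conditions $\alpha_l\ge0$ and $B_l\cdot k_l=0$, and changes $a_l\otimes B_l$ arbitrarily little in $L^{4/3}$.
\end{proof}

\end{document}
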